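# Reflected Brownian motion from arbitrary partitions of rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino, Maki and Matsuura approximated reflected Brownian motion (RBM) by Markov chains on partitions. They need a $C^{1,\alpha}$ domain, a core hypothesis, and jumps much longer than the cells. We remove all three restrictions. An explicit reversible chain on an arbitrary partition, with jumps of the optimal length, converges from every starting point in every locally uniform domain. After the cells next to the boundary are discarded, it converges from every interior point of any domain. We also prove a local limit theorem and spectral convergence, remove the core hypothesis for the original chain, and answer a question of Bou-Rabee and Gwynne.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a domain, possibly unbounded. A *partition* of $\overline D$ is a locally finite cover by compact subsets (cells) of positive volume whose pairwise intersections are null. Write $\bar\xi$ for the barycentre of a cell $\xi$. The mesh of a partition $\mathcal K_n$ is
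$$\varepsilon_n=\sup_{\xi\in\mathcal K_n}\max_{y\in\xi}|y-\bar\xi|.$$

### Known results

Hino, Maki and Matsuura [HMM, Theorem 2.8] construct chains on $\mathcal K_n$ that converge to RBM from every point of $\overline D$. They assume that:

- $D$ is $C^{1,\alpha}$, and the compactly supported $C^2$ Neumann functions form a core for the generator. They show that this core hypothesis can fail for $C^{1,\alpha}$ domains.
- The ratio of jump radius to local mesh tends to infinity, with a second separation of scales at the boundary.
- (A) The jump radii are bounded below for each $n$, and (B) all barycentres lie in $\overline D$.

They ask how short the jumps can be, whether deterministic holding times work, and whether eigenvalues and eigenfunctions converge.

For rough domains, the known results concern lattices. Burdzy and Chen [BC] treat every bounded domain, with the stationary initial law. Chen and Fan [CF] prove a local limit theorem in bounded Lipschitz domains.

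For irregular meshes, $L^2$ convergence of finite volume schemes is classical [EGH], and convergence of time marginals under mesh regularity is proved in [FMP, HT]. The spectral approximations in [BIK, AB] use a radius much larger than the mesh. Bou-Rabee and Gwynne [BG, Theorem A] show that the finite volume walk on an orthogonal tiling, stopped on leaving a domain, converges to Brownian motion modulo time change. For $d\ge3$ they need a nondegeneracy hypothesis on the tiles, and they ask whether it can be dropped.

### Domains and RBM

A domain $U$ is *uniform* if any $x,y\in U$ are joined by a curve of length at most $C|x-y|$ whose points $w$ satisfy $\min(|w-x|,|w-y|)\le C\operatorname{dist}(w,U^c)$. We use three facts about bounded uniform domains.

- **(U1)** $|U\cap B(y,s)|\ge cs^d$ for $y\in\overline U$ and $s\le1$. In particular $|\partial U|=0$.
- **(U2)** There is a bounded extension operator $W^{1,p}(U)\to W^{1,p}(\mathbb R^d)$ for $1\le p\le\infty$ [Jo].
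- **(U3)** The Neumann form satisfies the parabolic Harnack inequality on $\overline U$ ([GS, Theorem 3.10]; see also [Mu]). Hence the heat kernel and bounded local weak solutions of the Neumann heat equation are jointly continuous up to the boundary.

We call $D$ *locally uniform* if it coincides with a bounded uniform domain in a neighbourhood of each point of $\overline D$. Examples are all locally Lipschitz domains and the Koch snowflake.

Let $T_t$ be the semigroup of the form $\frac12\int_D|\nabla f|^2$ on $H^1(D)$. For bounded $g\in L^2(D)$, the function $T_tg(z)$ is continuous on $(0,\infty)\times D$. If $D$ is locally uniform, (U3) makes it continuous on $(0,\infty)\times\overline D$. RBM from such a point $z$ is the continuous process with $X_0=z$ and
$$\mathbb E_z\prod_{i=1}^kf_i(X_{t_i})=T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_k-t_{k-1}}f_k)\big)(z)\tag{1}$$
for $0<t_1<\dots<t_k$ and $f_i\in C_c(\mathbb R^d)$. In the setting of [HMM] this is the usual Feller process.

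### The chain

Let $P\subset\mathbb R^d$ be a locally finite set of *sites*, with Voronoi cells $V_x$, and let $0<\rho\le\frac12$. A *$\rho$-network* is a family of compact convex sets $W_x$, $x\in P$, with nonempty interiors and
$$x\in W_x\subset V_x\cap\overline B(x,\rho).$$
The *ball network* has $W_x=V_x\cap\overline B(x,\rho)$. Put $\Omega=\bigcup_xW_x$. The *walk* of the network has generator
$$Lu(x)=\frac1{2m_x}\sum_{y\ne x}c_{xy}\big(u(y)-u(x)\big),\qquad m_x=|W_x|,\quad c_{xy}=\frac{\mathcal H^{d-1}(W_x\cap W_y)}{|x-y|}.$$
It is reversible with respect to $m$. It jumps only between Voronoi neighbours, by at most $2\rho$. Its definition uses neither normal vectors nor correctors.

### Results

**Theorem 1.** Let $X^n$ be the walks of $\rho_n$-networks with sites $P_n$, where $\rho_n\to0$. Assume one of the following.

- **(O)** $D$ is locally uniform, the networks are ball networks, $\overline D\subset\Omega_n$, and $\operatorname{dist}(x,D)\le\theta\rho_n$ for all $x\in P_n$, with $\theta<1$ fixed.
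- **(C)** $D$ is convex, $P_n\subset\overline D$, and $W_x=V_x\cap\overline D$.
- **(I)** $D$ is arbitrary, $\operatorname{dist}(P_n,D^c)\ge3\rho_n$, and each compact subset of $D$ lies in $\Omega_n$ for large $n$.

Let $x_n\in P_n$ converge to $z$, where $z\in\overline D$ in cases (O) and (C), and $z\in D$ in case (I). Then $X^n$ does not explode, and $X^n$ started at $x_n$ converges in law in the Skorohod space to RBM from $z$. In cases (O) and (C), the same holds when each holding time is replaced by its mean.

Nothing is assumed about the shapes, relative sizes or degrees of the cells. Since the limit is continuous, interpolating the jumps by curves of vanishing diameter does not change it.

**Corollary 2.** Let $\mathcal K_n$ be any partitions of $\overline D$ with $\varepsilon_n\to0$.

1. Let $D$ be locally uniform. Fix $\kappa>1$, or $\kappa=1$ if (B) holds. There are explicit reversible chains on $\mathcal K_n$, with jumps $|\bar\xi-\bar\eta|\le2\kappa\varepsilon_n$, that converge to RBM from $z$ whenever the initial cells converge to $z\in\overline D$. As in [HMM], cells carry the Hausdorff metric.
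2. For arbitrary $D$, the same holds for $z\in D$, with $\kappa=1$, on the cells satisfying $\operatorname{dist}(\bar\xi,D^c)\ge3\varepsilon_n$.
3. The constant $2$ cannot be lowered, even for a cube.

On the cubic partition of $\mathbb R^d$ the chain is simple random walk, which [HMM, Remark 2.13] notes is not covered there.

**Theorem 3.** Let $D$ be bounded and uniform, with Neumann heat kernel $p_t$, and assume (O) or (C). Let $x^*$ be a point of $\overline D$ nearest to $x$. For each $t>0$,
$$\max_{x,y\in P_n}\big|m_y^{-1}\mathbb P_x(X^n_t=y)-p_t(x^*,y^*)\big|\to0 .$$
For each $k$, the $k$-th eigenvalue of $-L_n$ converges to the $k$-th Neumann eigenvalue of $-\frac12\Delta$. Every sequence of corresponding normalized eigenfunctions has a subsequence that converges uniformly, in the same sense, to a normalized eigenfunction.

So the three questions of [HMM] are answered for the new chain. Their theorem also improves for their own chain, which is recalled in Section 7.

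**Theorem 4.** Theorem 2.8 of [HMM] holds without the core hypothesis. Moreover, (B) and the boundary condition $\delta_n/\rho_n\to0$ can be replaced by the weaker condition (10) below.

Finally, an *orthogonal tiling* of an open set $\mathcal O$ is a locally finite cover by convex polytopes $W_x$ with disjoint interiors and marked points $x\in\operatorname{int}W_x$, such that $x-y\perp W_x\cap W_y$ whenever this intersection has dimension $d-1$.

**Theorem 5.** Take orthogonal tilings of $\mathcal O$ whose largest tile diameters tend to $0$. Let $U$ be a bounded Lipschitz domain with $\overline U\subset\mathcal O$, and let the marked points $x_n$ converge to $z\in\overline U$. Start the walk with conductances $c_{xy}$ at $x_n$, interpolate it linearly, and stop it on leaving $U$. It converges in law, modulo time parametrization, to Brownian motion from $z$ stopped on leaving $U$.

Thus the nondegeneracy hypotheses of [BG, Theorem A] are unnecessary in every dimension.

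**Borrowed tools.** The conductances are those of finite volume schemes [EGH], the ball network is the decomposition of a union of balls in [Ed], and the discrete gradient of Section 3 is from [EG]. We also use the Lyons–Zheng decomposition, Stampacchia's truncation method, and a comparison argument in the style of Barles and Souganidis. Section 8 is an Alexandrov–Bakelman–Pucci argument, related to those of Hamamuki and of Gomez and Petrache for discrete isoperimetry.

## 2. The geometry of a network

An *edge* is a pair $e=\{x,y\}$ for which $\sigma_e=W_x\cap W_y$ has area $s_e>0$. Put $\ell_e=|x-y|$ and $n_{xy}=(y-x)/\ell_e$.

The face $\sigma_e$ lies in the bisector of $x$ and $y$. So the cone with apex $x$ and base $\sigma_e$ has volume $s_e\ell_e/(2d)$, and it lies in $W_x$ by convexity. Cones over different faces overlap in null sets. Hence
$$\sum_{e\ni x}s_e\ell_e\le2d\,m_x.\tag{2}$$
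This inequality takes the place of mesh regularity. The two cones over $\sigma_e$ form a diamond $\Diamond_e$ of volume $s_e\ell_e/d$, and the diamonds are a.e. disjoint.

We identify $u:P\to\mathbb R$ with the step function equal to $u(x)$ on $W_x$ and to $0$ off $\Omega$. Norms and inner products are taken on $\mathbb R^d$. Put
$$\mathcal E(u)=\tfrac12\sum_{\{x,y\}}c_{xy}(u(y)-u(x))^2,\qquad J(u)=\sum_{e=\{x,y\}}s_e|u(y)-u(x)|.$$
The corresponding bilinear form satisfies $\mathcal E(u,v)=-(Lu,v)$ for finitely supported $v$.

In the interior of $\Omega$ the sets $W_x$ and $V_x$ coincide, so the distributional gradient there is
$$\nabla u=\sum_{e=\{x,y\}}(u(y)-u(x))\,n_{xy}\,\mathcal H^{d-1}|_{\sigma_e}.\tag{3}$$
Its total variation is at most $J(u)$. If $u$ vanishes off a finite set $A\subset P$, then Cauchy–Schwarz and (2) give
$$J(u)\le2\sqrt{d\,m(A)\,\mathcal E(u)},\qquad J(u^2)\le\sqrt{8d\,\mathcal E(u)}\,\|u\|_2.\tag{4}$$

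In Sections 3–6 we assume (O), (C) or (I). Constants do not depend on $n$, and we often omit this index. Write $B_R=B(0,R)$. In all three cases each compact subset of $D$ eventually lies in $\Omega_n$, and
$$|(\Omega_n\setminus D)\cap B_R|\to0\quad\text{for every }R.\tag{5}$$
In cases (O) and (C), this uses $|\partial D|=0$.

## 3. Convergence in $L^2$

Let $T^n_t$ be the semigroup of the minimal chain. Its Dirichlet form is the closure of $\mathcal E$ on finitely supported functions. Extend $T_t^n$ and $T_t$ to $L^2(\mathbb R^d)$ by first projecting orthogonally onto step functions and onto $L^2(D)$, respectively. Extend the resolvents $G^n_\lambda$ and $G_\lambda$ in the same way.

**Lemma 6.** $T^n_t\to T_t$ strongly on $L^2(\mathbb R^d)$ for every $t>0$.

*Proof.* Fix $f\in L^2$ and $\lambda>0$, and put $u_n=G^n_\lambda f$. Then $\|u_n\|_2$ and $\mathcal E(u_n)$ are bounded. Define
$$F_n=d\,\frac{u_n(y)-u_n(x)}{\ell_e}\,n_{xy}\quad\text{on }\Diamond_e,$$
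and $F_n=0$ off the diamonds. Then $\|F_n\|_2^2=2d\,\mathcal E(u_n)$. Along a subsequence, $u_n\rightharpoonup u$ and $F_n\rightharpoonup F$ weakly in $L^2$. Both limits vanish off $D$ by (5).

The integral of $F_n$ over $\Diamond_e$ equals the mass that (3) puts on $\sigma_e$. So for $\psi\in C_c^\infty(D)$ and large $n$,
$$\Big|\int\psi F_n+\int u_n\nabla\psi\Big|\le C_\psi\,\rho_n\|F_n\|_2\to0 .$$
Hence $u\in H^1(D)$ and $\nabla u=F$ in $D$.

We now choose test functions. In case (I), take $\phi\in H^1(D)$ with bounded support, and extend $\phi$ and $g=\nabla\phi$ by zero. In the other cases take $\phi\in C_c^\infty(\mathbb R^d)$ and $g=\nabla\phi$. These classes are dense in $H^1(D)$; for the second, use (U2) and a partition of unity.

Let $\chi_n$ be the normalized indicator of $B_{\rho_n}$, and put $\phi_n=(\phi*\chi_n)|_{P_n}$. For each edge,
$$\phi_n(y)-\phi_n(x)=(y-x)\cdot g_e,$$
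where $g_e$ is the mean of $g*\chi_n$ over $[x,y]$. In case (I) this holds because the closed $\rho_n$-neighbourhood of $[x,y]$ lies in $D$. Every point of $\Diamond_e$ is within $2\rho_n$ of every point of $[x,y]$, so Jensen's inequality gives
$$\sum_e\int_{\Diamond_e}|g_e-g|^2\le3^d\sup_{|a|\le3\rho_n}\|g(\cdot+a)-g\|_2^2\to0 .$$
Similarly $\|\phi_n-\phi\|_{L^2(\Omega_n)}\to0$, so $\phi_n\to\phi1_D$ in $L^2$. Moreover,
$$2\mathcal E(u_n,\phi_n)=\sum_e\int_{\Diamond_e}F_n\cdot g_e\to\int_D\nabla u\cdot\nabla\phi .$$
Passing to the limit in $\lambda(u_n,\phi_n)+\mathcal E(u_n,\phi_n)=(f,\phi_n)$ shows that $u=G_\lambda f$. Thus $G^n_\lambda\to G_\lambda$ weakly.

The functions $t\mapsto(f,T^n_tf)$ are nonincreasing and uniformly bounded. Their Laplace transforms converge to that of the continuous function $(f,T_tf)$, so they converge pointwise by Helly's theorem. Polarization gives $T^n_t\to T_t$ weakly. The convergence is strong because $\|T^n_tf\|_2^2=(f,T^n_{2t}f)\to\|T_tf\|_2^2$. ∎

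## 4. A uniform Sobolev inequality

Put $q=1+1/d$, and fix $z$ as in Theorem 1.

**Lemma 7.** There are $r_0,C>0$ such that, for large $n$ and all $v$ supported in $P_n\cap B(z,r_0)$,
$$\|v\|_q\le C\big(J(v)+\|v\|_1\big),\qquad\|v\|_{2q}^2\le C\big(\mathcal E(v)+\|v\|_2^2\big).\tag{6}$$
In the setting of Theorem 3, (6) holds for all $v$.

*Proof.* The second inequality follows from the first, applied to $v^2$, and (4).

Choose $r_0$ and a bounded uniform domain $U$ that agrees with $D$ in $B(z,2r_0)$. In case (I), take $U=B(z,2r_0)$ with $\overline U\subset D$. By (U2), $W^{1,1}(U)$ embeds in $L^q(U)$, and by smooth approximation so does $BV(U)$. With (3), this gives
$$\|v\|_{L^q(D)}\le C\big(J(v)+\|v\|_1\big).\tag{7}$$
In cases (C) and (I), $v=0$ a.e. off $D$, and we are done.

In case (O), take a grid of cubes of diameter $\rho/2$. From each cube containing a site of $B(z,r_0)$, pick one such site $x_j$. Let $O_j\subset\Omega$ be the union of the open balls $B(x,\rho)$ over all sites $x$ in that cube. Then
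$$B(x_j,\rho)\subset O_j\subset B(x_j,2\rho),$$
and $O_j$ is star-shaped with respect to every point of $B(x_j,\rho/2)$. The sets $O_j$ have bounded overlap and cover the support of $v$ up to a null set.

For smooth $g$ on $O_j$ with mean $a$ on $B(x_j,\rho/2)$, integration along segments gives the standard bound
$$|g(y)-a|\le C_d\int_{O_j}|y-w|^{1-d}|\nabla g(w)|\,dw.$$
The kernel has $L^q(B_{4\rho})$ norm $C\rho^{1/(d+1)}\le C$. By Minkowski's integral inequality and approximation, there are constants $a_j$ with
$$\|v-a_j\|_{L^q(O_j)}\le C|\nabla v|(O_j).$$
The set $O_j$ contains a ball of radius $(1-\theta)\rho$ centred in $\overline D$, so (U1) gives $|O_j\cap D|\ge c|O_j|$. Estimating $a_j$ on $O_j\cap D$, we obtain
$$\|v\|_{L^q(O_j)}\le C|\nabla v|(O_j)+C\|v\|_{L^q(O_j\cap D)}.$$
Take the $\ell^q$ norm in $j$, and use bounded overlap and (7).

For the global statement, take $U=D$ and $r_0$ large. ∎

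## 5. Estimates for the paths

For $0<r\le r_0$, let $\tau$ be the exit time from $B(z,r)$. The next lemma rules out exceptional starting cells.

**Lemma 8.** Let $x_n\to z$ and $\delta>0$. Then:

- (a) $\mathbb P_{x_n}(X^n_\delta=y,\ \tau>\delta)\le C_\delta\, m_y$ for all $y$ and all large $n$.
- (b) $\limsup_n\mathbb P_{x_n}(\tau\le\delta)\le C_r\,\delta^{1/(d+3)}$.

*Proof.* (a) If the form of a symmetric sub-Markov semigroup satisfies the second inequality in (6), then its kernel is at most $Ce^tt^{-(d+1)}$ [Da, Theorem 2.4.2]. Apply this to the chain killed at $\tau$.

(b) Let $\lambda=1/\delta$ and $u(x)=\mathbb E_xe^{-\lambda\tau}$. Then $0\le u\le1$, and $Lu=\lambda u$ in $B(z,r)$. Put $\psi(x)=|x-z|/r$. For $k>0$ define
$$v_k=(u-\psi-k)_+,\qquad A_k=\{v_k>0\}\subset B(z,r),\qquad N(k)=\|v_k\|_1=\int_k^\infty m(A_l)\,dl .$$
We have
$$\mathcal E(v_k)\le\mathcal E(u-\psi,v_k)=-\lambda(u,v_k)-\mathcal E(\psi,v_k).$$
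Also $u\ge k$ on $A_k$, and $|\mathcal E(\psi,v_k)|\le J(v_k)/(2r)$. By (4),
$$\mathcal E(v_k)+\lambda kN(k)\le r^{-1}\sqrt{d\,m(A_k)\,\mathcal E(v_k)} .$$
It follows that $\mathcal E(v_k)\le dr^{-2}m(A_k)$, and then that
$$J(v_k)\le C_r\,m(A_k),\qquad N(k)\le C_r/(\lambda k).\tag{8}$$
Since $v_k\le1$, Hölder's inequality, (6) and (8) give
$$N(k)\le m(A_k)^{1/(d+1)}\|v_k\|_q\le C_r\,m(A_k)^{(d+2)/(d+1)} .$$
As $N'(k)=-m(A_k)$ a.e., this says that $(N^{1/(d+2)})'\le-c_r$ as long as $N>0$. So $N$ vanishes at $k+C_rN(k)^{1/(d+2)}$. Every site has positive mass, hence
$$u-\psi\le k+C_r(\lambda k)^{-1/(d+2)}\quad\text{at every site.}$$
Take $k=\lambda^{-1/(d+3)}$, and use $\mathbb P_{x_n}(\tau\le\delta)\le e\,u(x_n)$ and $\psi(x_n)\to0$. ∎

Let $\omega_T(s)=\sup\{|X_t-X_{t'}|:t,t'\le T,\ |t-t'|\le s\}$.

**Lemma 9.** The walks do not explode. For fixed $a,T,b>0$, the measures $\mathbb Q_n=\sum_{x\in P_n\cap B_a}m_x\mathbb P_x$ satisfy
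$$\lim_{s\to0}\limsup_n\mathbb Q_n(\omega_T(s)>b)=0.$$

*Proof.* Let $Y$ be the chain on the finite set $P\cap B_R$ obtained by suppressing jumps out of that set. Let $\mathbb Q^R$ be its law with initial measure $m$. This is stationary and reversible, with total mass at most $|B_{R+1}|$.

Let $M$ be the martingale part of a coordinate $Y^i$, and let $\widehat M$ be the same functional of the path reversed at time $t$. The drift terms cancel, and away from jump times
$$2(Y^i_s-Y^i_0)=M_s-(\widehat M_t-\widehat M_{t-s}).$$
The jumps of $M$ are at most $2\rho$, and by (2) its bracket grows at rate at most $d$. Since $e^w-1-w\le w^2$ for $|w|\le1$, the processes $\exp(\pm\alpha M_s-d\alpha^2s)$ are supermartingales for $0<\alpha\le1/(2\rho)$. The same holds for $\widehat M$. The maximal inequality yields
$$\mathbb Q^R\Big(\sup_{s\le t}|Y_s-Y_0|\ge h\Big)\le4d\,|B_{R+1}|\exp\Big(d\alpha^2t-\frac{\alpha h}{2\sqrt d}\Big).\tag{9}$$

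The chains $X^n$ and $Y$ can be coupled to agree until they leave $B_{R-1}$. For $R\ge2a+2$, (9) with $\alpha=1$ and $h=R/2$ gives
$$\mathbb Q_n(X^n\text{ leaves }B_{R-1}\text{ by time }T)\le CR^de^{dT-R/(4\sqrt d)}.$$
This tends to $0$ as $R\to\infty$, uniformly in $n$. Since $a$ is arbitrary and all $m_x>0$, there is no explosion.

Next fix $R$ and cover $[0,T]$ by at most $T/s+1$ consecutive intervals of length $s$. Apply (9) on each, with $h=b/3$ and $\alpha=s^{-1/2}$, which is allowed for large $n$. We get
$$\limsup_n\mathbb Q^R(\omega_T(s)>b)\le C_R(T/s+1)e^{-b/(6\sqrt{ds})}.$$
Let $s\to0$ and then $R\to\infty$. ∎

## 6. Proofs of Theorem 1, Corollary 2 and Theorem 3

### Proof of Theorem 1

*Tightness.* Given $b>0$, take $r<\min(r_0,b/4)$ and $a>|z|+r$. The Markov property at time $\delta$ and Lemma 8(a) give
$$\mathbb P_{x_n}(\omega_T(s)>b)\le\mathbb P_{x_n}(\tau\le\delta)+C_\delta\,\mathbb Q_n(\omega_T(s)>b/2).$$
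Let $n\to\infty$, then $s\to0$, then $\delta\to0$. By Lemmas 8(b) and 9, the laws are tight, and every limit is carried by continuous paths in $\overline D$ starting at $z$.

*Identification of the limit.* Write the right side of (1) as $T_{t_1}g(z)$, and its discrete counterpart as $T^n_{t_1}g_n(x_n)$. The step functions $f_i|_{P_n}$ are uniformly bounded and converge in $L^2$ to $f_i1_D$. So the $g_n$ are uniformly bounded, and $g_n\to g$ in $L^2$ by Lemma 6.

For $\delta<t_1$, put $k_n(y)=m_y^{-1}\mathbb P_{x_n}(X^n_\delta=y,\ \tau>\delta)$. For large $n$, this step function is at most $C_\delta$ and is supported in $B(z,2r)$. By the Markov property,
$$\big|T^n_{t_1}g_n(x_n)-(k_n,T^n_{t_1-\delta}g_n)\big|\le C\,\mathbb P_{x_n}(\tau\le\delta).$$
By Lemma 6 and (5),
$$(k_n,T^n_{t_1-\delta}g_n)=\int_Dk_n\,T_{t_1-\delta}g+o(1),\qquad\int_Dk_n=\mathbb P_{x_n}(\tau>\delta)+o(1).$$
Therefore
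$$\limsup_n|T^n_{t_1}g_n(x_n)-T_{t_1}g(z)|\le C_r\delta^{1/(d+3)}+\sup_{y\in D\cap B(z,2r)}|T_{t_1-\delta}g(y)-T_{t_1}g(z)| .$$
Let $\delta\to0$ and then $r\to0$. By joint continuity at $(t_1,z)$, the right side tends to $0$. So every limit law satisfies (1).

*Mean holding times.* Assume (O) or (C), and let $\lambda_x$ be the total jump rate at $x$. For large $n$, finitely many of the balls from Lemma 7 cover $P_n\cap B_R$. Taking $v=1_{\{x\}}$ in (6) gives $m_x^{-1/(d+1)}\le C_R(\lambda_x+1)$ at these sites. Hence $\gamma_n=\max_{x\in P_n\cap B_R}\lambda_x^{-1}\to0$.

Use the same jump chain for both processes. Let $S_k$ and $\bar S_k$ be the $k$-th jump times with exponential and with mean holding times. Stop when $\bar S_k>T+1$ or the chain leaves $B_R$. Given the jump chain, $S_k-\bar S_k$ is a sum of independent centred variables, of total variance at most $\gamma_n(T+1+\gamma_n)$. By Kolmogorov's inequality, $\max_k|S_k-\bar S_k|\to0$ in probability.

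By tightness, $X^n$ stays in $B_R$ until time $T+2$ with probability close to $1$ when $R$ is large. So on $[0,T]$ the two processes differ by a time change that tends uniformly to the identity in probability, and they have the same limit. ∎

### Proof of Corollary 2

Let $P_n$ be the set of barycentres. It is locally finite, every point of $\overline D$ is within $\varepsilon_n$ of it, and every site is within $\varepsilon_n$ of $\overline D$. So the ball network with $\rho_n=\kappa\varepsilon_n$ satisfies (O), with $\theta=1/\kappa$, or with $\theta=0$ under (B).

When the walk jumps to $x$, choose uniformly among the cells with barycentre $x$. This defines a reversible chain on $\mathcal K_n$ within Hausdorff distance $\varepsilon_n$ of $X^n$, which proves part 1. For part 2, the ball network of the retained barycentres, with $\rho_n=\varepsilon_n$, satisfies (I).

For part 3, partition $[0,1]^d$ into boxes with sides $n^{-1},n^{-2},\dots,n^{-2}$. Then $2n\varepsilon_n\to1$. For $c<2$ and large $n$, a jump of length at most $c\varepsilon_n$ cannot change the first coordinate of the barycentre. ∎

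### Proof of Theorem 3

Put $p^n_t(x,y)=m_y^{-1}\mathbb P_x(X^n_t=y)$. The global form of (6) gives $p^n_t\le C_t$, as in Lemma 8(a). Let $x_n\to z\in\overline D$ and $k_n=p^n_t(x_n,\cdot)$. By the spectral theorem,
$$\mathcal E(k_n)\le t^{-1}\|p^n_{t/2}(x_n,\cdot)\|_2^2\le C_t.$$
So $J(k_n)\le C_t$ by (4). By (3) and $BV$ compactness, $(k_n)$ is precompact in $L^1_{\rm loc}(D)$. It is uniformly bounded, so by (5) it is precompact in $L^2(\mathbb R^d)$. Theorem 1 identifies the limit as $p_t(z,\cdot)$.

If also $y_n\to z'$, then
$$p^n_{2t}(x_n,y_n)=\big(p^n_t(x_n,\cdot),p^n_t(y_n,\cdot)\big)\to p_{2t}(z,z').$$
Compactness of $\overline D$ turns this into the stated uniform convergence.

The kernels therefore converge in $L^2(\mathbb R^{2d})$, so $T^n_1\to T_1$ in Hilbert–Schmidt norm. The eigenvalues converge by the min–max principle. A normalized eigenfunction satisfies $\varphi_n=e^{\lambda^n_k}T^n_1\varphi_n$, and $T_1$ is compact. So a subsequence converges in $L^2$ to a normalized eigenfunction $\varphi$. Along it, whenever $x_n\to z$,
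$$\varphi_n(x_n)=e^{\lambda_k^n}(p^n_1(x_n,\cdot),\varphi_n)\to\varphi(z).$$
This is uniform convergence. ∎

## 7. The original chain: proof of Theorem 4

Here $D$ is uniformly $C^{1,\alpha}$, as in [HMM, Definition 2.3], with inward normal $\nu$. RBM is a Feller process, with generator $\mathcal L$.

### The chain and the hypotheses

Each cell has a jump radius $\rho=\rho_n(\xi)$ and a centre $\check\xi$. A cell is *interior* if $B(\bar\xi,\delta_n(\xi))\subset D$; then $\rho=\delta_n(\xi)$ and $\check\xi=\bar\xi$. Otherwise it is a *boundary* cell, and $\check\xi$ is a point of $\partial D$ nearest to $\bar\xi$.

The neighbours of $\xi$ are the cells $\eta$ for which $z_\eta=\bar\eta-\check\xi$ satisfies $|z_\eta|<\rho$. They have weights $w_\eta$ proportional to $|\eta|$, with sum $1$. Let $\beta_d\in(0,1)$ be the mean height of a unit half-ball, and put
$$Q=\sum_\eta w_\eta\, z_\eta\otimes z_\eta,\qquad b=\sum_\eta w_\eta z_\eta-\beta_d\,\rho\,\nu(\check\xi),\qquad c_\eta=z_\eta\cdot Q^{-1}b.$$
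The term containing $\nu$ is omitted for interior cells. This is the formula for the corrector used in [HMM, Section 3]. The generator $L_n$ has jump rates $d(1-c_\eta)w_\eta/\operatorname{tr}Q$.

Let $\varepsilon_n(\xi)$ be the largest radius of a cell that is a neighbour of $\xi$ or meets $B(\check\xi,\rho)$. We keep the hypotheses (A), $\sup_\xi\rho_n(\xi)\to0$ and $\sup_\xi\varepsilon_n(\xi)/\rho_n(\xi)\to0$. In place of the others, we assume only
$$\limsup_n\ \sup_{\xi\text{ boundary}}\frac{|\bar\xi-\check\xi|}{\rho_n(\xi)}<\beta_d.\tag{10}$$
Under the hypotheses of [HMM], the left side is $0$. Each cell is its own neighbour, so the mesh tends to $0$.

### Expansion of the generator

The union of the neighbours lies between the sets $\overline D\cap B(\check\xi,\rho\pm\varepsilon_n(\xi))$. It therefore differs by volume $o(\rho^d)$ from a ball, for interior cells, or from a half-ball, for boundary cells. Hence, uniformly in $\xi$,
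$$Q=\frac{\rho^2}{d+2}(I+o(1)),\qquad b=o(\rho),\qquad c_\eta=o(1).$$

By construction, $\sum_\eta(1-c_\eta)w_\eta z_\eta$ equals $0$ for interior cells and $\beta_d\rho\,\nu(\check\xi)$ for boundary cells. In the latter case $\bar\xi-\check\xi$ is parallel to $\nu(\check\xi)$. For $\phi\in C_b^3(\mathbb R^d)$, evaluated at barycentres, Taylor's formula and (10) give uniformly
$$L_n\phi(\xi)=\begin{cases}\frac12\Delta\phi(\bar\xi)+o(1),&\xi\text{ interior},\\ \gamma_n(\xi)\,\nu(\check\xi)\cdot\nabla\phi(\bar\xi)+O(1),&\xi\text{ boundary},\end{cases}\tag{11}$$
where $\gamma_n(\xi)\ge c/\rho_n(\xi)$ tends to infinity uniformly.

### Approximate Neumann functions

Let $f\in C_c^\infty(\mathbb R^d)$ and $u=(1-\mathcal L)^{-1}f$. Then $u$ is smooth in $D$, and both $u$ and $\Delta u=2(u-f)$ are continuous on $\overline D$ and vanish at infinity.

The gradient estimate for the conormal problem in $C^{1,\alpha}$ domains [Li, Chapter 5] gives $u\in C^1(\overline D)$, $\partial_\nu u=0$, and
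$$|\nabla u(y)|\le C\sup_{D\cap B(y,1)}(|u|+|\Delta u|).$$
So $\nabla u$ also vanishes at infinity.

For each $a>0$ there is $\phi\in C_c^\infty(\mathbb R^d)$ with
$$|\phi-u|+|\nabla\phi-\nabla u|+|\Delta\phi-\Delta u|\le a\quad\text{on }\overline D.$$
To construct it, cut $u$ off far away and split it by a finite partition of unity. Each piece has uniformly continuous gradient and Laplacian. Replace each boundary piece $v$ by $v(\cdot+te_d)$, where $e_d$ is the inward direction of its chart and $t>0$ is small. The result is smooth in a neighbourhood of $\overline D$.

There is also $\psi\in C_b^\infty(\mathbb R^d)$, independent of $a$, with $\partial_\nu\psi\ge1$ on $\partial D$. Indeed, $\nu$ is uniformly continuous, so we may take twice a fine mollification of the truncated signed distance to $\partial D$.

### Comparison

Put $\phi_+=\phi-2a\psi$, so that $\partial_\nu\phi_+\le-a$. By (11), $L_n\phi_+\to-\infty$ uniformly on boundary cells, while $(1-L_n)\phi_+=f+O(a)+o(1)$ on interior cells. So for large $n$ we have $(1-L_n)\phi_+\ge f-Ca$ on all cells.

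The operator $(1-L_n)^{-1}$ is positive and fixes constants. Hence $u_n=(1-L_n)^{-1}f$ satisfies $u_n\le\phi_++Ca$. The function $\phi+2a\psi$ gives the matching lower bound.

Choose $y_\xi\in\xi$. Since $a$ is arbitrary and $L_nu_n=u_n-f$,
$$\sup_\xi|u_n(\xi)-u(y_\xi)|+\sup_\xi|L_nu_n(\xi)-\mathcal Lu(y_\xi)|\to0 .$$
The functions $u$ form a core for $\mathcal L$, being the resolvent image of a dense subspace. By [EK, Theorems 1.6.1 and 4.2.11], this approximation on a core implies that the images of the chains under $\xi\mapsto y_\xi$ converge weakly to RBM whenever their starting points converge. The mesh tends to $0$, so the cell-valued chains converge too. ∎

## 8. Orthogonal tilings: proof of Theorem 5

Let $\rho_n$ be the largest tile diameter. Inequality (2) can now fail. However, (3) still holds, and the diamonds are still a.e. disjoint with volume $s_e\ell_e/d$.

Choose a bounded open set $U'\supset\overline U$ with closure in $\mathcal O$. Let $h$ be a harmonic quadratic polynomial. Let $h_n$ be discrete harmonic at the sites in $U'$ and equal to $h$ at the other sites. Put $w_n=h_n-h$.

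### Step 1: $\|w_n\|_1\to0$

This is the classical finite volume estimate. The flux of $\nabla h$ out of each tile is zero, and
$$\Big|c_{xy}(h(y)-h(x))-\int_{\sigma_e}\nabla h\cdot n_{xy}\Big|\le C\rho_ns_e .$$
Hence $\mathcal E(w_n)=-\mathcal E(h,w_n)\le C\rho_nJ(w_n)$. Cauchy–Schwarz and the disjointness of the diamonds give $J(w_n)^2\le C\mathcal E(w_n)$. By the Poincaré inequality for compactly supported $BV$ functions,
$$\|w_n\|_1\le CJ(w_n)\le C\rho_n.$$

### Step 2: $\|w_n\|_\infty\to0$

Suppose not. After passing to a subsequence and possibly changing the sign of $h$, we have $w_n(y_n)\ge4\delta>0$ at convergent sites $y_n\in U'$. Translate so that $y_n\to0$, and subtract a constant so that $h(0)=0$. Choose $r$ with $\overline B_{2r}\subset\mathcal O$ and $|h|\le\delta$ on $B_{2r}$. By the maximum principle, $h_n\le M$ on $B_r$ for some constant $M>0$.

Consider the vector field equal to $x$ on $W_x$. By (3) and orthogonality, its distributional derivative is symmetric. So on $B_{2r}$ it is the gradient of a Lipschitz function $\Phi$ with $\Phi(0)=0$.

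For sites $x\in B_r$, write $\Phi(v)=x\cdot v-p_x$ for $v\in W_x$. Since $|\nabla\Phi(v)-v|\le\rho_n$, we have $p_x=|x|^2/2+O(\rho_n)$. Continuity of $\Phi$ gives $p_y-p_x=(y-x)\cdot v$ for $v\in W_x\cap W_y$. By the divergence theorem, for $|x|\le r/2$,
$$\sum_yc_{xy}(p_y-p_x)=d\,|W_x|.\tag{12}$$

Put $a=8M/r^2$ and $g=ap-h_n$. For each site $x\in B_r$, let $K_x$ be the set of $\zeta\in\overline B_{\delta/r}$ for which $x$ maximizes $y\mapsto\zeta\cdot y-g(y)$ over the sites in $B_r$. These compact convex sets cover $\overline B_{\delta/r}$.

Suppose $K_x\neq\emptyset$. Comparing $x$ with $y_n$ gives, for large $n$,
$$h_n(x)-a|x|^2/2\ge2\delta.$$
Thus $|x|\le r/2$ and $w_n(x)\ge\delta$. In particular $x\in U'$, so $h_n$ is discrete harmonic at $x$. All neighbours $y$ of $x$ lie in $B_r$, so $\zeta\cdot(y-x)\le g(y)-g(x)$ for $\zeta\in K_x$.

Minkowski's first inequality for mixed volumes [Sc, Theorem 7.2.1], followed by (12), now gives
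$$d\,|W_x|^{1-1/d}|K_x|^{1/d}\le\sum_ys_{\{x,y\}}\max_{\zeta\in K_x}\zeta\cdot n_{xy}\le\sum_yc_{xy}(g(y)-g(x))=a\,d\,|W_x| .$$
So $|K_x|\le a^d|W_x|$. Summing over $x$,
$$|B_{\delta/r}|\le a^d\,|\{w_n\ge\delta\}|,$$
which contradicts Step 1.

### Step 3: the walk

Run the walk in continuous time, with rates $d\,c_{xy}/\sum_{y'}c_{xy'}|x-y'|^2$, until its exit time $\tau'$ from $U'$. Afterwards continue it by an independent Brownian motion. Since $\sum_ys_{\{x,y\}}n_{xy}=0$, the resulting process $M^n$ is a martingale. Its jumps are at most $2\rho_n$, and $\operatorname{tr}\langle M^n\rangle_t=d\cdot t$.

Take $h(x)=x\cdot Hx$ with $H$ symmetric and traceless. The compensator $A_t=\operatorname{tr}(H\langle M^n\rangle_t)$ of $h(M^n_t)$ is Lipschitz in $t$, uniformly in $n$. By the definition of $h_n$, the process $h(M^n_t)+w_n(M^n_{t\wedge\tau'})$ is a martingale. Hence $|\mathbb E[A_t-A_s\mid\mathcal F_s]|\le2\|w_n\|_\infty$, and
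$$\mathbb EA_t^2=2\,\mathbb E\int_0^t(A_t-A_s)\,dA_s\le Ct\,\|w_n\|_\infty\to0 .$$

So $\langle M^n\rangle_t\to tI$ in probability. By the martingale central limit theorem [EK, Theorem 7.1.4], $M^n$ converges to Brownian motion from $z$. Since $U$ is Lipschitz, the Brownian exit times from $U$ and from $\overline U$ agree almost surely. The stopped curves therefore converge. ∎
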